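# Global stress regularity in degenerate convex variational problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study scalar minimizers of convex integral functionals whose density has $p$-growth but satisfies no ellipticity or symmetry condition. Typical examples are the relaxed double-well energy and the energies of anisotropic congested transport. For such problems the stress was known to have a full derivative in the interior, but only derivatives of order less than $1/2$ up to the boundary, unless the density is radial. We obtain the full derivative up to the boundary for Dirichlet problems in convex domains and in $C^{1,1}$ domains of any dimension, and for Neumann problems in convex planar domains. Dirichlet data of class $C^{1,1}$ are allowed. An example shows that data belonging to $C^{1,\alpha}$ for every $\alpha<1$ are not.

## 1. Introduction

The subject of this paper is the differentiability, up to the boundary, of the stress in minimum problems for the functional

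$$J(u)=\int_\Omega W(\nabla u)\,dx-\int_\Omega fu\,dx. \tag{1.1}$$

Here $\Omega$ is a bounded domain in $\mathbb R^n$, $n\ge2$, the function $u$ is real-valued, and $W\in C^1(\mathbb R^n)$ is convex with growth of order $p>1$. The stress is the vector field $\sigma=DW(\nabla u)$. Minimizers solve either the Dirichlet problem

$$-\operatorname{div}\big(DW(\nabla u)\big)=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega, \tag{1.2}$$

or the Neumann problem

$$-\operatorname{div}\big(DW(\nabla u)\big)=f\ \text{ in }\Omega,\qquad DW(\nabla u)\cdot\nu=0\ \text{ on }\partial\Omega, \tag{1.3}$$

where $\nu$ is the outer unit normal.

We do not assume that $W$ is strictly convex. A basic example is the convex envelope of the double-well energy $|\xi-F|^2|\xi+F|^2$, with $F\neq0$, namely

$$W(\xi)=\big(|\xi|^2-|F|^2\big)_+^2+4\big(|F|^2|\xi|^2-(F\cdot\xi)^2\big), \tag{1.4}$$

see [7]. Another one, which comes from traffic congestion on a grid of roads [3], is

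$$W(\xi)=\frac1p\sum_{i=1}^n\big(|\xi_i|-\delta_i\big)_+^p,\qquad \delta_i\ge0. \tag{1.5}$$

For these densities minimizers need not be unique, and their gradients need not be continuous. The stress is unique, and it is the quantity for which regularity can be expected.

Carstensen and Müller [5] proved, for a class of densities containing (1.4), that $f\in W^{1,p'}$ implies $\sigma\in W^{1,p'}_{\rm loc}(\Omega)$, where $p'=p/(p-1)$. They reached the boundary when $W$ depends only on $|\xi|$, a condition that excludes (1.4). Knees [13] later showed that $\sigma\in W^{1/2-\delta,p'}(\Omega)$ for every $\delta>0$; her theorem also covers systems, mixed boundary conditions and $f\in L^{p'}$. These are the results on which the numerical analysis of such problems has relied, see [6, Section 2.2].

The situation in congested transport is similar. Global Sobolev regularity is known for the isotropic model [4], whereas the results for anisotropic models are local [3, 11]. To our knowledge, it has remained open whether the stress of a non-radial degenerate density has a full derivative up to the boundary, even for (1.4) in a ball with $g=0$.

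We answer this question affirmatively for the Dirichlet problem. For the whole class just mentioned,

$$\sigma\in W^{1,p'}(\Omega) \tag{1.6}$$

whenever $f\in W^{1,p'}(\Omega)$, $g\in C^{1,1}$, and $\Omega$ is convex or of class $C^{1,1}$. The same holds for the Neumann problem in convex planar domains.

Global second-order estimates for nondegenerate problems go back to Kadlec [12] and Grisvard [9] in the linear case. They were extended to equations of $p$-Laplace type in [8], and to densities built on a uniformly convex norm in [2]; see also [10] for local results. These nonlinear results only need $f\in L^2$, but they require the ratio between the extreme eigenvalues of $D^2W$ to be bounded. This fails for (1.4) and (1.5).

The usual local argument at the boundary fails as well. It bounds tangential derivatives of $\sigma$, and recovers the normal ones from the equation by dividing by $D^2W\,\nu\cdot\nu$. For (1.4) and $|\nabla u|<|F|$, this coefficient vanishes wherever $\nu$ is parallel to $F$. Every bounded $C^1$ domain has such boundary points.

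Like [2, 8, 9], we integrate a Reilly type identity over a smooth approximation of $\Omega$, and use the curvature of the boundary to control the boundary term. In [2], the homogeneity of the norm turns that term pointwise into an anisotropic mean curvature. No such cancellation occurs for a general $W$, and a tangential derivative of $\partial_\nu u$ is left over. We show that it is part of an exact tangential divergence. What remains is an average of $D^2W$ along a segment, multiplied by the curvatures of $\partial\Omega$ and by the second derivatives of $g$. No lower bound on $D^2W$ is ever used.

## 2. Main results

Set $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Throughout, $W\in C^1(\mathbb R^n)$ is convex, and there exist $p>1$ and $0<\lambda\le\Lambda$ such that

$$\lambda\langle\xi\rangle^p-\Lambda\le W(\xi)\le\Lambda\langle\xi\rangle^p\qquad\text{for }\xi\in\mathbb R^n. \tag{2.1}$$

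Some statements also require the convexity control used in [5, 7]: $p\ge2$ and

$$|DW(\xi)-DW(\eta)|^2\le\Lambda\big(\langle\xi\rangle+\langle\eta\rangle\big)^{p-2}\big(DW(\xi)-DW(\eta)\big)\cdot(\xi-\eta) \tag{2.2}$$

for $\xi,\eta\in\mathbb R^n$. Up to the value of $\Lambda$, this is just the upper bound $|D^2W(\xi)|\le\Lambda\langle\xi\rangle^{p-2}$. It holds for (1.4) and its translates, with $p=4$, and for (1.5) if $p\ge2$.

A map $V:\mathbb R^n\to\mathbb R^N$ will be called *admissible* if

$$|V(\xi)-V(\eta)|^2\le\big(DW(\xi)-DW(\eta)\big)\cdot(\xi-\eta)\qquad\text{for }\xi,\eta\in\mathbb R^n. \tag{2.3}$$

These are the functions of the gradient for which difference quotients give interior $W^{1,2}$ estimates. For (1.5), and any $p>1$, an example is

$$V_i(\xi)=\tfrac{2\sqrt{p-1}}{p}\,\big(|\xi_i|-\delta_i\big)_+^{p/2}\operatorname{sign}\xi_i .$$

A weak solution to (1.2) is a function $u\in g+W^{1,p}_0(\Omega)$ such that

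$$\int_\Omega DW(\nabla u)\cdot\nabla\varphi\,dx=\int_\Omega f\varphi\,dx \tag{2.4}$$

for every $\varphi\in W^{1,p}_0(\Omega)$. For (1.3), we assume that $\int_\Omega f\,dx=0$, and both $u$ and $\varphi$ range in $W^{1,p}(\Omega)$. In either case, weak solutions are the minimizers of $J$.

Our first result needs nothing beyond convexity and growth.

**Theorem 2.1 (Convex domains).** *Let $W$ satisfy (2.1), and let $V$ be admissible. Let $\Omega$ be a bounded convex open set in $\mathbb R^n$, and let $f\in W^{1,p'}(\Omega)$. If $u$ is a weak solution to (1.2) with $g=0$, then $V(\nabla u)\in W^{1,2}(\Omega)$ and*

$$\int_\Omega|\nabla (V(\nabla u))|^2\,dx\le c\,\Big(1+\|f\|_{W^{1,p'}(\Omega)}^{p'}\Big) \tag{2.5}$$

*for some constant $c=c(n,p,\lambda,\Lambda,\Omega)$.*

Under (2.2), nonconvex domains and nonzero data can be included. We call a bounded Lipschitz domain *semiconvex* if, near each boundary point and after a rotation, it is the epigraph of a Lipschitz function $\phi$ such that $\phi(x')+C|x'|^2$ is convex for some $C$. Convex domains and $C^{1,1}$ domains are semiconvex.

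**Theorem 2.2 (Semiconvex domains and nonzero data).** *Let $W$ satisfy (2.1) and (2.2), and let $V$ be admissible. Let $\Omega$ be a bounded semiconvex domain in $\mathbb R^n$, let $f\in W^{1,p'}(\Omega)$, and let $g\in W^{2,\infty}(\mathbb R^n)$. If $u$ is a weak solution to (1.2), then $V(\nabla u)\in W^{1,2}(\Omega)$ and*

$$\int_\Omega|\nabla (V(\nabla u))|^2\,dx\le c\,\Big(1+\|f\|_{W^{1,p'}(\Omega)}^{p'}+\|g\|_{W^{2,\infty}(\mathbb R^n)}^p\Big) \tag{2.6}$$

*for some constant $c=c(n,p,\lambda,\Lambda,\Omega)$.*

Some one-sided condition on $\partial\Omega$ is needed, as the Laplacian at a re-entrant corner shows.

**Theorem 2.3 (Neumann problems in the plane).** *Let $n=2$, and let $W$, $V$, $\Omega$ and $f$ be as in Theorem 2.1, with $\int_\Omega f\,dx=0$. If $u$ is a weak solution to (1.3), then $V(\nabla u)\in W^{1,2}(\Omega)$ and (2.5) holds.*

We do not know whether Theorem 2.3 holds for $n\ge3$.

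A suitable choice of $V$ gives (1.6).

**Corollary 2.4 (Regularity of the stress).** *Let $W$ satisfy (2.1) and (2.2). Let $\Omega$, $f$, $g$ and $u$ be as in Theorem 2.1, 2.2 or 2.3. Then the stress $\sigma=DW(\nabla u)$ satisfies*

$$\langle\sigma\rangle^{\frac{p'-2}2}\sigma\in W^{1,2}(\Omega)\qquad\text{and}\qquad\sigma\in W^{1,p'}(\Omega).$$

In particular, the stress of the relaxed double-well problem belongs to $W^{1,4/3}(\Omega)$. The customary lower-order term $\int_\Omega|u-u_0|^2dx$ may be added to $J$ if $u_0\in W^{1,4}(\Omega)$, since it only changes $f$ by $2(u_0-u)$. Likewise, the optimal flow in the anisotropic congestion model (1.5), with $p\ge2$, belongs to $W^{1,p'}(\Omega)$ in every bounded convex planar domain.

For the Laplacian in a smooth domain, data in $C^{1,\alpha}$ with $\alpha>1/2$ already give $\sigma\in W^{1,2}(\Omega)$. In the degenerate case, the assumption on $g$ in Theorem 2.2 cannot be lowered in the Hölder scale.

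**Theorem 2.5 (Sharpness of the assumption on the data).** *Let $\Omega=(-1,1)\times(0,1)$. There exist a density $W$ satisfying (2.1) and (2.2) with $p=2$, and a function $g\in\bigcap_{\alpha<1}C^{1,\alpha}(\overline\Omega)$, such that the stress in problem (1.2), with $f=0$, does not belong to $W^{1,2}(\Omega)$.*

## 3. The functions $W$ and $V$

In this section, $c$ denotes positive constants depending only on $n,p,\lambda,\Lambda$.

**Lemma 3.1.** *If $W$ satisfies (2.1), then, for every $\xi\in\mathbb R^n$,*

$$|DW(\xi)|\le c\langle\xi\rangle^{p-1}, \tag{3.1}$$

$$DW(\xi)\cdot\xi-W(\xi)\ge c^{-1}\langle\xi\rangle^p-c, \tag{3.2}$$

$$\langle\xi\rangle^{p-1}\le c\,\langle DW(\xi)\rangle. \tag{3.3}$$

*Proof.* Inequality (3.1) follows from $DW(\xi)\cdot\eta\le W(\xi+\eta)-W(\xi)$, applied with $|\eta|=\langle\xi\rangle$. For $\theta\in(0,\frac12)$, convexity and (2.1) give

$$(1-\theta)\big(DW(\xi)\cdot\xi-W(\xi)\big)\ge\theta W(\xi)-W(\theta\xi)\ge\big(\lambda\theta-2^p\Lambda\theta^p\big)\langle\xi\rangle^p-c.$$

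Since $p>1$, a small $\theta$ yields (3.2). Finally, (3.3) follows from (3.2) and $W\ge-\Lambda$. ∎

By (2.3) and (3.1), an admissible map is continuous and satisfies $|V(\xi)-V(0)|\le c\langle\xi\rangle^{p/2}$.

We need a regularization of $W$ that preserves (2.3) and has a Hessian of order $\langle\xi\rangle^{p-2}$. An ordinary convolution need not have the second property. We average over affine maps instead, in the spirit of the smoothing of support functions in convex geometry [16, Section 3.4].

**Lemma 3.2.** *Let $W$ satisfy (2.1), and let $V$ be admissible. For $\varepsilon\in(0,1)$ there exist smooth functions $W_\varepsilon$ and $V_\varepsilon$ with the following properties.*

(i) $W(\xi)\le W_\varepsilon(\xi)\le c\langle\xi\rangle^p$ *and* $|V_\varepsilon(\xi)-V(0)|\le c\langle\xi\rangle^{p/2}$.

(ii) $C_\varepsilon^{-1}\langle\xi\rangle^{p-2}I\le D^2W_\varepsilon(\xi)\le C_\varepsilon\langle\xi\rangle^{p-2}I$ *for some constant $C_\varepsilon$.*

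(iii) $DW_\varepsilon\to DW$ *and* $V_\varepsilon\to V$ *locally uniformly as $\varepsilon\to0$.*

(iv) *The pair $(W_\varepsilon,V_\varepsilon)$ satisfies (2.3). Hence $|DV_\varepsilon(\xi)\eta|^2\le D^2W_\varepsilon(\xi)\eta\cdot\eta$.*

(v) *If (2.2) holds, then $|D^2W_\varepsilon(\xi)|\le c\langle\xi\rangle^{p-2}$.*

*Proof.* Let $Y$ be an $n\times n$ matrix and $y$ a vector whose entries are independent standard Gaussian variables, and let $\mathbb E$ denote expectation. Set $A=I+\varepsilon Y$ and $T\xi=A\xi+\varepsilon y$, and define

$$W_\varepsilon(\xi)=\mathbb E\,W(T\xi)+\varepsilon\langle\xi\rangle^p,\qquad V_\varepsilon(\xi)=\mathbb E\,V(T\xi).$$

The function $\mathbb E\,W(T\xi)$ is convex, and it is at least $W(\xi)$ by Jensen's inequality. Since $\langle T\xi\rangle\le(1+|Y|+|y|)\langle\xi\rangle$, property (i) follows.

For fixed $\xi$, the vector $Y\xi+y$ is Gaussian with covariance $\langle\xi\rangle^2I$. Thus, if $\gamma$ is the standard Gaussian density,

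$$\mathbb E\,W(T\xi)=\int_{\mathbb R^n}W(\zeta)\,k(\xi,\zeta)\,d\zeta,\qquad k(\xi,\zeta)=\frac{\gamma(z)}{(\varepsilon\langle\xi\rangle)^n},\quad z=\frac{\zeta-\xi}{\varepsilon\langle\xi\rangle}.$$

The same formula holds for $V$. We have $|D_\xi^jk|\le C_{\varepsilon,j}\langle\xi\rangle^{-j}\langle z\rangle^{2j}k$ and $|W(\zeta)|\le c\langle\xi\rangle^p\langle z\rangle^p$. Hence $W_\varepsilon$ and $V_\varepsilon$ are smooth, and the upper bound in (ii) holds. The lower bound comes from the term $\varepsilon\langle\xi\rangle^p$.

Next,

$$DW_\varepsilon(\xi)=\mathbb E\big[A^{\mathsf T}DW(T\xi)\big]+\varepsilon p\langle\xi\rangle^{p-2}\xi. \tag{3.4}$$

Dominated convergence gives (iii). By Jensen's inequality, (2.3) and (3.4),

$$|V_\varepsilon(\xi)-V_\varepsilon(\eta)|^2\le\mathbb E\big[\big(DW(T\xi)-DW(T\eta)\big)\cdot A(\xi-\eta)\big]\le\big(DW_\varepsilon(\xi)-DW_\varepsilon(\eta)\big)\cdot(\xi-\eta).$$

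This proves (iv). Finally, (2.2) implies $|DW(\xi)-DW(\eta)|\le\Lambda(\langle\xi\rangle+\langle\eta\rangle)^{p-2}|\xi-\eta|$. Inserting this bound into (3.4) gives (v), since $p\ge2$. ∎

By (i), Lemma 3.1 applies to $W_\varepsilon$ with constants independent of $\varepsilon$.

## 4. Fundamental integral identities

In this section, $\Omega$ is a bounded open set with smooth boundary, and $W$ is a smooth convex function. We denote by $P=I-\nu\otimes\nu$ the tangential projection, and by $\nabla_T$ and $\operatorname{div}_T$ the tangential gradient and divergence. The second fundamental form is $\mathcal B=\nabla_T\nu$, with $\mathcal B\nu=0$. It is nonnegative if $\Omega$ is convex. For a smooth vector field $X$, not necessarily tangential,

$$\operatorname{div}_TX=\operatorname{div}X-\partial_\nu X\cdot\nu,\qquad\int_{\partial\Omega}\operatorname{div}_TX\,d\mathcal H^{n-1}=\int_{\partial\Omega}(\operatorname{tr}\mathcal B)\,X\cdot\nu\,d\mathcal H^{n-1}. \tag{4.1}$$

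Repeated indices are summed.

The following identity is the core of the paper. Its right-hand side contains no derivative of $t$.

**Lemma 4.1.** *Let $g\in C^\infty(\overline\Omega)$ and $t\in C^\infty(\partial\Omega)$. For $x\in\partial\Omega$ and $s\in\mathbb R$, set*

$$G(x,s)=D^2W\big(\nabla g(x)+s\nu(x)\big),\qquad Q(x,s)=\operatorname{tr}(G\mathcal B)+(\operatorname{tr}\mathcal B)\,G\nu\cdot\nu.$$

*Then*

$$\int_{\partial\Omega}t\operatorname{div}_T\big(DW(\nabla g+t\nu)\big)\,d\mathcal H^{n-1}=\int_{\partial\Omega}\int_0^{t(x)}\Big[s\,Q+\operatorname{tr}\big(G\,D^2g\,P\big)\Big]\,ds\,d\mathcal H^{n-1}. \tag{4.2}$$

*Proof.* Define

$$S(x,s)=DW\big(\nabla g(x)+s\nu(x)\big),\qquad X(x,s)=sS(x,s)-\int_0^sS(x,r)\,dr.$$

Then $\partial_sS=G\nu$ and $\partial_sX=sG\nu$. For fixed $s$, the tangential divergence of $S(\cdot,s)$ equals

$$d(x,s)=\operatorname{tr}\big(G\,D^2g\,P\big)+s\operatorname{tr}(G\mathcal B).$$

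By the chain rule,

$$\begin{aligned}\operatorname{div}_T\big[X(x,t(x))\big]&=t\,d(x,t)-\int_0^td(x,s)\,ds+t\,G(x,t)\nu\cdot\nabla_Tt\\&=t\operatorname{div}_T\big[S(x,t(x))\big]-\int_0^td(x,s)\,ds.\end{aligned}$$

Moreover, $X(x,t)\cdot\nu=\int_0^ts\,G\nu\cdot\nu\,ds$. Integration over $\partial\Omega$ and (4.1) give (4.2). ∎

For the rest of this section, let $u\in C^\infty(\overline\Omega)$, and set

$$\sigma=DW(\nabla u),\qquad f=-\operatorname{div}\sigma,\qquad\mathcal E=\partial_j\sigma_i\,\partial_{ij}u=\sum_{j=1}^nD^2W(\nabla u)\,\nabla\partial_ju\cdot\nabla\partial_ju\ \ge0.$$

For $v\in C^\infty(\overline\Omega)$, the divergence theorem applied to the field $\partial_jv\,\partial_j\sigma$ gives

$$\int_\Omega\partial_j\sigma_i\,\partial_{ij}v\,dx=\int_\Omega\nabla f\cdot\nabla v\,dx+\int_{\partial\Omega}\partial_jv\,\partial_j\sigma\cdot\nu\,d\mathcal H^{n-1}. \tag{4.3}$$

**Proposition 4.2 (Dirichlet conditions).** *Assume that $u=g$ on $\partial\Omega$, with $g\in C^\infty(\overline\Omega)$, and set $t=\partial_\nu(u-g)$. Then*

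$$\begin{aligned}\int_\Omega\mathcal E\,dx={}&\int_\Omega\partial_j\sigma_i\,\partial_{ij}g\,dx+\int_\Omega\nabla f\cdot\nabla(u-g)\,dx-\int_{\partial\Omega}ft\,d\mathcal H^{n-1}\\&-\int_{\partial\Omega}\int_0^t\Big[s\,Q+\operatorname{tr}\big(G\,D^2g\,P\big)\Big]\,ds\,d\mathcal H^{n-1}.\end{aligned}\tag{4.4}$$

*Proof.* Take $v=u-g$ in (4.3). On $\partial\Omega$ we have $\nabla v=t\nu$. Hence the boundary integrand equals

$$t\,\partial_\nu\sigma\cdot\nu=-tf-t\operatorname{div}_T\sigma.$$

Since $\sigma=DW(\nabla g+t\nu)$ on $\partial\Omega$, Lemma 4.1 applies. ∎

In the plane, Neumann conditions can be handled by a dual computation.

**Proposition 4.3 (Neumann conditions).** *Let $n=2$, and let $\Omega$ be convex. Assume that $W$ is superlinear and that $D^2W$ is positive definite. If $\sigma\cdot\nu=0$ on $\partial\Omega$, then*

$$\int_\Omega\mathcal E\,dx\le\int_\Omega\nabla f\cdot\nabla u\,dx-\int_{\partial\Omega}f\,\partial_\nu u\,d\mathcal H^1. \tag{4.5}$$

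*Proof.* Let $\tau$ be the unit tangent, and let a prime denote differentiation in arclength. Then $\nu'=\kappa\tau$ and $\tau'=-\kappa\nu$, with $\kappa\ge0$. Write $\sigma=m\tau$ on $\partial\Omega$, so that $\sigma'=m'\tau-\kappa m\nu$. With $v=u$, the boundary integrand in (4.3) is

$$\partial_\nu u\,(-f-\sigma'\cdot\tau)+\partial_\tau u\,\sigma'\cdot\nu=-f\,\partial_\nu u-\big(m'\,\partial_\nu u+\kappa m\,\partial_\tau u\big). \tag{4.6}$$

The map $DW$ is a diffeomorphism of $\mathbb R^2$. Its inverse $Z$ has a positive definite derivative, and $\nabla u=Z(m\tau)$ on $\partial\Omega$. Set $\Psi=\int_0^mZ(s\tau)\cdot\nu\,ds$. Then

$$\Psi'=m'\,\partial_\nu u+\kappa\int_0^m\big[Z(s\tau)\cdot\tau-s\,DZ(s\tau)\nu\cdot\nu\big]\,ds.$$

Also,

$$m\,\partial_\tau u=m\,Z(m\tau)\cdot\tau=\int_0^m\big[Z(s\tau)\cdot\tau+s\,DZ(s\tau)\tau\cdot\tau\big]\,ds.$$

Therefore

$$m'\,\partial_\nu u+\kappa m\,\partial_\tau u=\Psi'+\kappa\int_0^ms\operatorname{tr}DZ(s\tau)\,ds\ \ge\ \Psi'.$$

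The integral of $\Psi'$ over $\partial\Omega$ vanishes, and (4.5) follows from (4.3) and (4.6). ∎

The boundary integrals in (4.4) and (4.5) will be estimated by means of the classical Rellich–Pohozaev identity.

**Lemma 4.4.** *Assume that $W$ satisfies (2.1), and that $h\in C_0^\infty(\mathbb R^n;\mathbb R^n)$ satisfies $h\cdot\nu\ge1$ on $\partial\Omega$. Suppose that either $u=g$ on $\partial\Omega$, or $\sigma\cdot\nu=0$ on $\partial\Omega$. In the second case set $g=0$. Then*

$$\int_{\partial\Omega}\big(\langle\nabla u\rangle^p+|f|^{p'}\big)\,d\mathcal H^{n-1}\le c\int_\Omega\big(\langle\nabla u\rangle^p+|f|^{p'}+|\nabla f|^{p'}+\|\nabla g\|_{L^\infty}^p\big)\,dx, \tag{4.7}$$

*where $c=c(n,p,\lambda,\Lambda,\|h\|_{C^1})$.*

*Proof.* The divergence theorem applied to $h$ and to $|f|^{p'}h$ gives $\mathcal H^{n-1}(\partial\Omega)\le c|\Omega|$ and the bound for $f$. Next,

$$\operatorname{div}\big[(h\cdot\nabla u)\sigma-W(\nabla u)h\big]=\sigma_i\,\partial_ih_j\,\partial_ju-f\,h\cdot\nabla u-W(\nabla u)\operatorname{div}h.$$

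Set $R=(h\cdot\nabla u)\,\sigma\cdot\nu-W(\nabla u)\,h\cdot\nu$. By (3.1),

$$\Big|\int_{\partial\Omega}R\,d\mathcal H^{n-1}\Big|\le c\int_\Omega\big(\langle\nabla u\rangle^p+|f|^{p'}\big)\,dx.$$

If $\sigma\cdot\nu=0$, then $-R\ge\lambda\langle\nabla u\rangle^p-c$ by (2.1). If $u=g$ on $\partial\Omega$, then $\nabla u-\nabla g$ is parallel to $\nu$, and

$$R=(h\cdot\nu)\big(\sigma\cdot\nabla u-W(\nabla u)\big)+(h\cdot\nabla g)\,\sigma\cdot\nu-(h\cdot\nu)\,\sigma\cdot\nabla g.$$

By (3.1), (3.2) and Young's inequality, $R\ge c^{-1}\langle\nabla u\rangle^p-c\langle\nabla g\rangle^p$. In both cases (4.7) follows. ∎

## 5. Approximation of semiconvex domains

The next lemma is of a standard type. We include a proof, since we need a single transversal vector field for all the approximating sets.

**Lemma 5.1.** *Let $\Omega$ be a bounded semiconvex domain. There exist a ball $B$, a constant $K\ge0$, a field $h\in C_0^\infty(\mathbb R^n;\mathbb R^n)$, and open sets $\Omega_k$ with smooth boundary, such that $\overline\Omega\subset\Omega_k\subset B$, $|\Omega_k\setminus\Omega|\to0$, and*

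$$\mathcal B\ge-KP,\qquad h\cdot\nu\ge1\qquad\text{on }\partial\Omega_k.$$

*If $\Omega$ is convex, then the sets $\Omega_k$ can be chosen convex, and $K=0$.*

*Proof.* We first construct a Lipschitz function $\rho$ on a neighborhood $U$ of $\partial\Omega$, negative in $U\cap\Omega$ and positive in $U\setminus\overline\Omega$, and a field $h$, such that

$$D^2\rho\ge-C_0I\ \text{ in the sense of distributions},\qquad h\cdot\nabla\rho\ge c_0>0\ \text{ a.e. in }U. \tag{5.1}$$

If $\Omega$ is convex, we may assume that $0\in\Omega$. We take $\rho+1$ to be the Minkowski gauge of $\Omega$, and $h(x)=x$ near $\overline\Omega$. Then $C_0=0$.

In general, cover $\partial\Omega$ by finitely many coordinate cylinders $U_i$, in each of which $\Omega=\{\rho_i<0\}$ with $\rho_i=\phi_i(x')-x_n$. Let $e_i$ be the downward vertical unit vector of $U_i$. Choose nonnegative functions $\chi_i\in C_0^\infty(U_i)$ whose sum is $1$ near $\partial\Omega$, and set

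$$\rho=\sum_i\chi_i\rho_i,\qquad h=\sum_i\chi_ie_i.$$

Each $\rho_i$ is Lipschitz and its Hessian is bounded below. This gives the first inequality in (5.1).

Also, $h\cdot\nu\ge c>0$ a.e. on $\partial\Omega$. For a.e. $x\in\operatorname{supp}\chi_i$, we have $\nabla\rho_i(x)=\theta\,\nu(x^*)$ with $\theta\ge1$, where $x^*$ is the vertical projection of $x$ onto $\partial\Omega$. As $x$ approaches $\partial\Omega$, both $|x-x^*|$ and $\sum_i\rho_i\nabla\chi_i$ tend to zero uniformly. Hence the second inequality in (5.1) holds if $U$ is small enough.

Now fix an open set $U'$ with $\partial\Omega\subset U'\Subset U$. Let $L=\|\nabla\rho\|_{L^\infty}$, and let $\rho_k$ be the mollification of $\rho$ at scale $1/k$. For large $k$ we have, in $U'$,

$$|\rho_k-\rho|\le L/k,\qquad|\nabla\rho_k|\le L,\qquad h\cdot\nabla\rho_k\ge c_0/2,\qquad D^2\rho_k\ge-C_0I.$$

Define $\Omega_k=\Omega\cup\{x\in U':\rho_k(x)<2L/k\}$. This set contains $\overline\Omega$, and $\Omega_k\setminus\Omega\subset\{x\in U':0\le\rho(x)<3L/k\}$. Thus $|\Omega_k\setminus\Omega|\to0$, and for large $k$ the boundary $\partial\Omega_k$ is a regular level set of $\rho_k$.

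On this level set, $\nu=\nabla\rho_k/|\nabla\rho_k|$ and $\mathcal B=P\,D^2\rho_k\,P/|\nabla\rho_k|$. The two required inequalities follow after multiplying $h$ by a constant. In the convex case, $\Omega_k$ is a sublevel set of a convex function. ∎

## 6. Global estimates: Dirichlet problems

*Proof of Theorems 2.1 and 2.2.* In the case of Theorem 2.1, set $g=0$. Define

$$M=1+\|f\|_{W^{1,p'}(\Omega)}^{p'}+\|g\|_{W^{2,\infty}(\mathbb R^n)}^p.$$

Constants denoted by $c$ depend only on $n,p,\lambda,\Lambda,\Omega$. The argument has three steps.

*Step 1. Approximating problems.* Let $\Omega_k$, $B$, $K$ and $h$ be as in Lemma 5.1, and write $W_k$, $V_k$ for the functions of Lemma 3.2 with $\varepsilon=1/k$. Extend $f$ to $\mathbb R^n$ by a bounded extension operator, and let $f_k$ and $g_k$ be mollifications of $f$ and $g$. Then $f_k\to f$ in $W^{1,p'}(B)$, $g_k\to g$ in $C^1(\overline B)$, and

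$$\|f_k\|_{W^{1,p'}(B)}^{p'}+\|g_k\|_{W^{2,\infty}(B)}^p\le cM.$$

Let $u_k$ be the minimizer of $\int_{\Omega_k}\big(W_k(\nabla v)-f_kv\big)\,dx$ in $g_k+W^{1,p}_0(\Omega_k)$.

By Lemma 3.2(ii), this problem is smooth and nondegenerate, with standard $p$-growth. We use the following classical facts, valid for Dirichlet and for conormal boundary conditions. Solutions to such problems are bounded [14]. Bounded solutions belong to $C^{1,\beta}(\overline{\Omega_k})$ for some $\beta>0$ [15, Theorems 1 and 2]. Difference quotients and Schauder estimates then give $u_k\in C^\infty(\overline{\Omega_k})$. Only this qualitative conclusion is needed.

Comparing $u_k$ with $g_k$, and using Lemma 3.2(i) and the Poincaré inequality in $B$, we obtain

$$\int_{\Omega_k}\big(\langle\nabla u_k\rangle^p+|u_k|^p\big)\,dx\le cM. \tag{6.1}$$

Lemma 4.4 then yields

$$\int_{\partial\Omega_k}\big(\langle\nabla u_k\rangle^p+|f_k|^{p'}\big)\,d\mathcal H^{n-1}\le cM,\qquad\mathcal H^{n-1}(\partial\Omega_k)\le c. \tag{6.2}$$

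*Step 2. A uniform second-order estimate.* Let $\sigma_k=DW_k(\nabla u_k)$, and let $\mathcal E_k$ be the corresponding function $\mathcal E$. We claim that

$$\int_{\Omega_k}\mathcal E_k\,dx\le cM. \tag{6.3}$$

Apply Proposition 4.2 to $u_k$ in $\Omega_k$, with $t=\partial_\nu(u_k-g_k)$. By (6.1), (6.2) and Young's inequality,

$$\int_{\Omega_k}|\nabla f_k|\,|\nabla(u_k-g_k)|\,dx+\int_{\partial\Omega_k}|f_k|\,|t|\,d\mathcal H^{n-1}\le cM. \tag{6.4}$$

In the setting of Theorem 2.1, we have $g_k=0$ and $\mathcal B\ge0$. Since $G\ge0$, this gives $Q\ge0$. Hence $\int_0^tsQ\,ds\ge0$ for either sign of $t$, and (6.3) follows from (4.4) and (6.4).

In the setting of Theorem 2.2, we use Lemma 3.2(v). The Cauchy–Schwarz inequality for the form $D^2W_k(\nabla u_k)$ gives

$$\big|\partial_j(\sigma_k)_i\,\partial_{ij}g_k\big|\le\tfrac12\mathcal E_k+c\langle\nabla u_k\rangle^{p-2}|D^2g_k|^2.$$

By (6.1) and Young's inequality, the integral of the last term is at most $cM$.

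On $\partial\Omega_k$, set $r=\langle\nabla u_k\rangle+\|g_k\|_{W^{2,\infty}(B)}$. For $s$ between $0$ and $t$, we have $|s|\le cr$ and $|G|\le cr^{p-2}$. Since $\mathcal B\ge-KP$ and $G\ge0$, we also have $Q\ge-cK|G|$. Consequently,

$$\int_0^t\Big[s\,Q+\operatorname{tr}\big(G\,D^2g_k\,P\big)\Big]\,ds\ge-c\,r^p.$$

By (6.2), $\int_{\partial\Omega_k}r^p\,d\mathcal H^{n-1}\le cM$. Inserting these bounds and (6.4) into (4.4) proves (6.3).

Lemma 3.2(iv) gives $|\nabla(V_k(\nabla u_k))|^2\le\mathcal E_k$. Thus, in both settings,

$$\int_\Omega\big|\nabla\big(V_k(\nabla u_k)\big)\big|^2\,dx\le cM. \tag{6.5}$$

*Step 3. Passage to the limit.* The functions $u_k$ need not converge to the given solution $u$. We show that, nevertheless, $V_k(\nabla u_k)\to V(\nabla u)$.

Extend $u$ by $g$ outside $\Omega$, and set

$$\tilde u_k=u+g_k-g,\qquad\varphi_k=u_k-\tilde u_k.$$

Then $\varphi_k\in W^{1,p}_0(\Omega_k)$. By (6.1), the extensions of $\varphi_k$ by zero are bounded in $W^{1,p}(B)$, so a subsequence converges weakly to some $\varphi$. The limit vanishes a.e. outside $\Omega$. Since $\Omega$ is a Lipschitz domain, $\varphi\in W^{1,p}_0(\Omega)$.

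Since $\nabla\tilde u_k-\nabla u\to0$ uniformly, Lemma 3.2(i), (iii), inequality (3.1) and dominated convergence give

$$DW_k(\nabla\tilde u_k)\to DW(\nabla u)\ \text{ in }L^{p'}(B),\qquad V_k(\nabla\tilde u_k)\to V(\nabla u)\ \text{ in }L^2(B). \tag{6.6}$$

By Lemma 3.2(iv) and the equation for $u_k$,

$$\begin{aligned}\int_\Omega\big|V_k(\nabla u_k)-V_k(\nabla\tilde u_k)\big|^2dx&\le\int_{\Omega_k}\big(DW_k(\nabla u_k)-DW_k(\nabla\tilde u_k)\big)\cdot\nabla\varphi_k\,dx\\&=\int_{\Omega_k}\big(f_k\varphi_k-DW_k(\nabla\tilde u_k)\cdot\nabla\varphi_k\big)\,dx.\end{aligned}\tag{6.7}$$

The contribution of $\Omega_k\setminus\Omega$ to the last integral tends to zero. Indeed, $|\Omega_k\setminus\Omega|\to0$, the norms $\|\varphi_k\|_{W^{1,p}(\Omega_k)}$ are bounded, and the other factors converge strongly in $L^{p'}(B)$. The contribution of $\Omega$ tends to

$$\int_\Omega\big(f\varphi-DW(\nabla u)\cdot\nabla\varphi\big)\,dx,$$

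which vanishes by (2.4).

Hence, by (6.6), $V_k(\nabla u_k)\to V(\nabla u)$ in $L^2(\Omega)$ along the subsequence. Together with (6.5), this shows that $V(\nabla u)\in W^{1,2}(\Omega)$ and proves (2.5) and (2.6). ∎

## 7. Global estimates: Neumann problems

*Proof of Theorem 2.3.* We follow the three steps of Section 6, with $g=0$ and with convex sets $\Omega_k$.

*Step 1.* Subtract from $f_k$ its mean value over $\Omega_k$. These mean values tend to zero, so that $f_k\to f$ in $W^{1,p'}(B)$ still holds.

Let $u_k$ be the minimizer of $\int_{\Omega_k}(W_k(\nabla v)-f_kv)\,dx$ in $W^{1,p}(\Omega_k)$ with mean value zero. As before, $u_k\in C^\infty(\overline{\Omega_k})$, and now $DW_k(\nabla u_k)\cdot\nu=0$ on $\partial\Omega_k$.

The sets $\Omega_k$ are convex and lie between $\Omega$ and $B$, so their Poincaré constants are uniformly bounded. Comparison with the zero function gives (6.1), and Lemma 4.4 gives (6.2).

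*Step 2.* Proposition 4.3, together with (6.1) and (6.2), gives (6.3). Hence (6.5) holds.

*Step 3.* Extend $u$ to a function in $W^{1,p}(B)$, and set $\tilde u_k=u$ and $\varphi_k=u_k-u$. Then $\varphi_k$ is a legitimate test function for the Neumann problem in $\Omega_k$. A subsequence converges weakly in $W^{1,p}(\Omega)$ to some $\varphi$, which is a legitimate test function in (2.4). Formulas (6.6) and (6.7) remain valid, and the proof ends as before. ∎

*Proof of Corollary 2.4.* Let $\Theta(z)=\langle z\rangle^{(p'-2)/2}z$. Since $1<p'\le2$, the standard inequality [1, Lemma 2.2] gives

$$|\Theta(z)-\Theta(w)|^2\le c\,\big(\langle z\rangle+\langle w\rangle\big)^{p'-2}|z-w|^2.$$

Take $z=DW(\xi)$ and $w=DW(\eta)$. By (3.3) and the identity $(p-1)(p'-2)=2-p$,

$$\big(\langle z\rangle+\langle w\rangle\big)^{p'-2}\le c\,\big(\langle\xi\rangle+\langle\eta\rangle\big)^{2-p}.$$

By (2.2), a small multiple of $\Theta\circ DW$ is therefore admissible. Hence $\Theta(\sigma)\in W^{1,2}(\Omega)$.

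The map $\Theta$ is a diffeomorphism of $\mathbb R^n$, and $|D\Theta(z)^{-1}|\le c\langle z\rangle^{(2-p')/2}$. Thus $\sigma$ is absolutely continuous on almost every line parallel to the axes, and

$$|\nabla\sigma|\le c\,\langle\sigma\rangle^{(2-p')/2}\,|\nabla(\Theta(\sigma))|.$$

By Hölder's inequality,

$$\int_\Omega|\nabla\sigma|^{p'}dx\le c\Big(\int_\Omega|\nabla(\Theta(\sigma))|^2dx\Big)^{p'/2}\Big(\int_\Omega\langle\sigma\rangle^{p'}dx\Big)^{1-p'/2}.$$

The last integral is finite by (3.1). ∎

## 8. A counterexample

*Proof of Theorem 2.5.* Let $\mathcal K=[0,1]\times[-1,0]$ and

$$W(\xi)=\tfrac12\operatorname{dist}(\xi,\mathcal K)^2.$$

Then $DW(\xi)=\xi-\Pi\xi$, where $\Pi$ is the projection onto $\mathcal K$. Conditions (2.1) and (2.2) hold with $p=2$. Testing (2.4) with the difference of two solutions and using (2.2) shows that all solutions have the same stress.

Set $a(s)=e^{-2/s}$ for $s>0$, and $a(s)=0$ for $s\le0$. Then $0\le a<1$ and $0\le a'\le1$ on $[-1,1]$. Let $\zeta$ be a smooth function with $0\le\zeta\le1$, equal to $1$ for $s\le\frac12$ and to $0$ for $s\ge\frac34$. Define

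$$\psi(s)=\zeta(s)\,a(s)\sin^2\big(e^{1/s}\big)\ \text{ for }s>0,\qquad\psi(s)=0\ \text{ for }s\le0,$$

and $g(x)=\psi(x_1)(1-x_2)$. For $0<s<\frac12$,

$$\psi'(s)=-s^{-2}e^{-1/s}\Big(\sin2r-\frac{2\sin^2r}{r}\Big),\qquad\text{where }r=e^{1/s}. \tag{8.1}$$

In this range, $|\psi'(s)|\le cs^{-2}e^{-1/s}$ and $|\psi''(s)|\le cs^{-4}$.

Let $\alpha<1$ and $0\le s'<s<\frac12$. If $s'\ge s/2$, interpolation between these two bounds gives $|\psi'(s)-\psi'(s')|\le c_\alpha(s-s')^\alpha$. If $s'<s/2$, the first bound alone gives the same inequality. Hence $g\in C^{1,\alpha}(\overline\Omega)$ for every $\alpha<1$.

The function $\bar u(x)=(a(x_1)-x_2)_+$ satisfies $\nabla\bar u\in\mathcal K$ a.e., and $0\le g\le\bar u$ on $\partial\Omega$. Let $v$ be a minimizer of $J$ with boundary values $g$, and set $u=\min\{v_+,\bar u\}$. Then $u$ has the same boundary values. At almost every point, either $\nabla u=\nabla v$ or $W(\nabla u)=0$. Hence $u$ is a minimizer as well. Since $u$ vanishes where $x_2>a(x_1)$,

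$$\sigma=0\qquad\text{a.e. in }\Omega\cap\{x_2>a(x_1)\}. \tag{8.2}$$

Suppose that $\sigma\in W^{1,2}(\Omega)$, and let $\sigma_1(\cdot,0)$ be the trace of its first component on the bottom side. The first component of $\Pi\xi$ is nonnegative, so $\sigma_1\le\partial_1u$. Therefore, for every nonnegative $\phi\in C_0^\infty(-1,1)$ and a.e. $y\in(0,1)$,

$$\int_{-1}^1\sigma_1(s,y)\,\phi(s)\,ds\le-\int_{-1}^1u(s,y)\,\phi'(s)\,ds.$$

Letting $y\to0$ gives $\sigma_1(\cdot,0)\le\psi'$ a.e. Denote the negative part of $\psi'$ by $(\psi')_-$. By (8.2) and the Cauchy–Schwarz inequality on vertical segments,

$$\big(\psi'(s)\big)_-^2\le|\sigma_1(s,0)|^2\le a(s)\int_0^1|\partial_2\sigma_1(s,y)|^2\,dy\qquad\text{for a.e. }s\in(0,\tfrac12).$$

Using (8.1) and the change of variable $r=e^{1/s}$, we conclude that

$$\int_\Omega|\partial_2\sigma_1|^2\,dx\ge\int_0^{1/2}\frac{(\psi')_-^2}{a}\,ds=\int_{e^2}^\infty\frac{(\log r)^2}{r}\Big(\sin2r-\frac{2\sin^2r}{r}\Big)_+^2\,dr=\infty.$$

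This contradicts $\sigma\in W^{1,2}(\Omega)$. ∎
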